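\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\cone}{{\rm cone}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sq}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\Ac}{\mathbf{Ac}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}
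\sloppy

\title[One-sided exact categories without extra axioms]{The $3\times 3$ Lemma and the derived category of an arbitrary one-sided exact category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for each of the three forms of the $3\times 3$ Lemma in an arbitrary one-sided exact category. The conditions form a strict chain, and all are strictly weaker than Quillen's ``obscure axiom''. We also prove that the unbounded derived category of every one-sided exact category is the derived category of a Quillen exact category. This is a case of a self-dual theorem which requires neither pushouts nor pullbacks: for an additive class of short exact sequences, the acyclic complexes form a triangulated subcategory if and only if the defects form a wide subcategory, and the quotient is then always the derived category of an exact category.
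\end{abstract}

\maketitle

\section{Introduction}

Bazzoni and Crivei \cite{BC} call an additive category right exact if it carries a class of kernels satisfying the inflation half [R0]--[R2] of the axioms of an exact category. Related notions are due to Rosenberg \cite{Rosenberg} and Rump \cite{Rump}. Two further axioms are often imposed: [R0$*$], which makes split sequences conflations, and the stronger ``obscure axiom'' [R3]. It is proved in \cite{BC} that [R3] implies the $3\times 3$ Lemma, and that over any right exact category the acyclic complexes are closed under cones, so that there is a derived category.

Both results were developed by Henrard and van Roosmalen. Assuming [R0$*$], they showed that the $3\times 3$ Lemma is equivalent to [R3] \cite[Theorem~1.1]{HR2}, and that the bounded derived category is equivalent to that of an exact category, the exact hull \cite[Section~7]{HR1}. In the presence of the obscure axiom, unbounded complexes can be treated by means of preresolving subcategories; see \cite[Theorem~1.1]{HR3} and the work of Henrard, Kvamme, van Roosmalen and Wegner \cite[Section~2]{HKRW}.

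Here we shall settle both questions with no extra axiom. For the derived category we shall dispense with [R1] and [R2] as well, and prove that \emph{whenever the acyclic complexes of an additive class of short exact sequences form a triangulated subcategory, the quotient is the derived category of a Quillen exact category}. This holds for bounded, half-bounded and unbounded complexes. Instead of resolving objects of the hull by objects of the original category, we shall cover them by kernels of morphisms of that category, and compare complexes through a zigzag.

Section 2 fixes the terminology. In Section 3 we shall characterize each of the three forms of the $3\times 3$ Lemma (Theorem~\ref{t:nine}). In particular, the form considered in \cite{BC} holds exactly when [R3] holds in the subcategory of those objects $A$ for which $0\to A$ is an inflation. Examples will separate the three forms from one another and from [R3]. In Section 4 we shall determine when the acyclic complexes form a triangulated subcategory (Theorem~\ref{t:wide}). Section 5 constructs the exact hull in this generality. The derived equivalence is proved in Section 6 (Theorem~\ref{t:main}), where we also give a right exact category whose acyclic complexes do not come from any one-sided exact structure containing the split sequences.

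\section{Preliminaries}

All categories are additive. The category $\C$ is assumed essentially small, which can be arranged by enlarging the universe. A \emph{short exact sequence} is a kernel-cokernel pair.

\begin{definition}[\cite{BC}]
A \emph{right exact category} is a category $\C$ with a class of kernels, called \emph{inflations}, such that:

[R0] $1_0$ is an inflation.

[R1] Inflations are closed under composition.

[R2] Pushouts of inflations along arbitrary morphisms exist and are inflations.

\noindent An inflation together with its cokernel is a \emph{conflation}. We also consider:

[R0$*$] $0\to A$ is an inflation for all $A$.

[R3] If $i$ has a cokernel and $pi$ is an inflation, then $i$ is an inflation.

\noindent If [R3] holds, then $\C$ is \emph{strongly right exact}. Left exact categories are defined dually.
\end{definition}

We use freely that isomorphisms are inflations, that conflations are closed under isomorphisms and direct sums, that a pushout of a morphism has the same cokernel as that morphism, and that the Short Five Lemma holds \cite[Lemmas~3.4, 5.1, 2.1, 5.3]{BC}.

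Let $\C_0$ be the full subcategory of the objects $A$ for which $0\to A$ is an inflation. By [R2] it contains the cokernel of every inflation, and by [R1] it contains the target of every inflation with source in $\C_0$. Hence the conflations with terms in $\C_0$ make $\C_0$ a right exact category satisfying [R0$*$]. Note that $\sm{1\\0}:B\to B\oplus T$ is an inflation whenever $T\in\C_0$.

We need two known facts on exact categories.

\begin{lemma}[Dyer \cite{Dyer}; see also {\cite[Section~2]{J}}] \label{l:dyer}
Let $\E$ be a full additive extension closed subcategory of a triangulated category, with $\Hom(P,Q[-1])=0$ for all $P,Q\in\E$. Then $\E$ is an exact category whose conflations are the sequences in $\E$ that extend to triangles.
\end{lemma}

\begin{lemma}[{see \cite[Proposition~10.14]{Buhler}}] \label{l:wic}
Let $\E$ be an exact category in which every retraction has a kernel. A bounded above complex which is zero in $\D(\E)$ is acyclic.
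\end{lemma}

Let $\Mod(\C)$ be the abelian category of contravariant additive functors from $\C$ to abelian groups. The Yoneda embedding turns a complex $X$ over $\C$ into a complex of projective objects of $\Mod(\C)$, and $H^n(X)$ always denotes its cohomology there. A full subcategory of $\Mod(\C)$ is \emph{wide} if it is closed under kernels, cokernels and extensions; it is then closed under images and direct summands. We write $\K(\C)$ for the homotopy category and $\sigma$ for stupid truncations. For classes $\A,\B$ in a triangulated category, $\A*\B$ consists of the middle terms of the triangles $A\to X\to B\to A[1]$ with $A\in\A$, $B\in\B$. This operation is associative.

\section{The $3\times 3$ Lemma}

In this section $\C$ is a right exact category. By a \emph{$3\times 3$ diagram} we mean a commutative diagram
\[\SelectTips{cm}{}
\xymatrix{
A \ar[d]_{f} \ar[r]^{i} & B \ar[d]^{g} \ar[r]^{d} & C \ar[d]^{h} \\
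A' \ar[d]_{f'} \ar[r]^{i'} & B' \ar[d]^{g'} \ar[r]^{d'} & C' \ar[d]^{h'} \\
A'' \ar[r]^{i''} & B'' \ar[r]^{d''} & C''
}\]
whose columns are conflations and in which $d'i'=0$. Then also $di=0$ and $d''i''=0$. For $k=1,2,3$ consider the statement:

\smallskip
[N$k$] In every $3\times 3$ diagram, the $k$-th row is a conflation if the other two are.
\smallskip

\noindent Thus \cite[Proposition~5.11]{BC} says that [R3] implies [N3]. We introduce three weak forms of the obscure axiom. The use of morphisms $\sm{i\\0}$ to test such axioms comes from \cite{HR2}.

\smallskip
[O1] If $i$ has a cokernel, and both $p$ and $pi$ are inflations, then $i$ is an inflation.

[O2] If $i:A\to B$ has a cokernel lying in $\C_0$, and $\sm{i\\0}:A\to B\oplus T$ is an inflation for some $T\in\C_0$, then $i$ is an inflation.

[O3] The statement [O2] holds whenever $A,B\in\C_0$.
\smallskip

The next observation is taken from the proof of \cite[Proposition~5.5]{BC}.

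\begin{lemma} \label{l:key}
Let $u:X\to Y$ have a cokernel $c:Y\to V$, and let $v:Y\to Z$ be such that $vu$ is an inflation. Then $\sm{v\\c}:Y\to Z\oplus V$ is an inflation.
\end{lemma}

\begin{proof}
If $avu=bu$, then $b-av=wc$ for a unique $w$. So $\sm{v\\c}$ and $\sm{1\\0}:Z\to Z\oplus V$ form a pushout of $vu$ and $u$, and [R2] applies.
\end{proof}

\begin{proposition} \label{p:stable}
If the first two rows of a $3\times 3$ diagram are conflations, then so is the direct sum of the third row and $0\to C'\xrightarrow{1}C'$.
\end{proposition}

\begin{proof}
We first check that $d''=\Coker(i'')$. It is an epimorphism, since $d''g'=h'd'$. If $ti''=0$, then $tg'=wd'$ for some $w$. As $whd=tg'g=0$, we have $w=w'h'$, whence $t=w'd''$.

Let $B'\to Q$ be the cokernel of the inflation $gi=i'f$. The pushout of $g$ along $d$ is an inflation $u:C\to Q$ with cokernel $c:Q\to B''$. The pushout of $i'$ along $f'$ is an inflation $u':A''\to Q$ with cokernel $c':Q\to C'$. We have $c'u=h$ and $cu'=i''$. By Lemma~\ref{l:key}, $\sm{c\\c'}$ is an inflation, and hence so is $\sm{c\\c'}u'=\sm{i''\\0}$.
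\end{proof}

\begin{theorem} \label{t:nine}
Let $\C$ be a right exact category. Then:

(i) For $k=1,2,3$, {\rm [N$k$]} is equivalent to {\rm [O$k$]}.

(ii) {\rm [N3]} holds if and only if $\C_0$ is strongly right exact.

(iii) {\rm [R3]} $\Rightarrow$ {\rm [N1]} $\Rightarrow$ {\rm [N2]} $\Rightarrow$ {\rm [N3]}. Under {\rm [R0$*$]} all four are equivalent.
\end{theorem}

\begin{proof}
(i) [O1]$\Rightarrow$[N1]. Since $g$ and $gi=i'f$ are inflations, it suffices to show that $d=\Coker(i)$. By [R2], any morphism defined on the source of an inflation extends along it, after being composed with a suitable inflation.

Suppose that $td=0$. After composing $t$ with an inflation, we may write $t=t'h$. Then $t'd'g=0$, so $t'd'=bg'$ for some $b$. Now $bi''f'=0$ gives $b=cd''$, whence $t'=ch'$ and $t=0$. Thus $d$ is an epimorphism.

Suppose next that $ti=0$, and choose an inflation $e$ with $et=t'g$. Then $t'i'f=0$, so $t'i'=af'$. After composing with a further inflation we may assume that $a=bi''$. Then $(t'-bg')i'=0$, so $t'-bg'=cd'$ and $et=chd$. As $d$ is an epimorphism, $\Coker(e)$ annihilates $ch$. Hence $ch=ew$ and $t=wd$.

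[N1]$\Rightarrow$[O1]. Let $i:A\to B$ and $p:B\to B'$ be as in [O1], and let $C$, $B''$, $C'$ be the cokernels of $i$, $p$, $pi$. The pushout of $p$ along $B\to C$ gives a conflation $C\to C'\to B''$. Apply [N1] to the diagram with rows
\[A\to B\to C,\qquad A\to B'\to C',\qquad 0\to B''\xrightarrow{1}B''.\]

[O2]$\Rightarrow$[N2]. The pushout $D$ of $i$ and $f$ gives conflations $A'\xrightarrow{j}D\xrightarrow{p}C$ and $B\xrightarrow{u}D\xrightarrow{u'}A''$. Define $v:D\to B'$ by $vj=i'$ and $vu=g$. Composing with $j$ and $u$ shows that $g'v=i''u'$ and $d'v=hp$. By Lemma~\ref{l:key}, $\sm{v\\u'}$ is an inflation, and so is
\[\sm{1&0\\-g'&1}\sm{1&0\\0&i''}\sm{v\\u'}=\sm{v\\0}:D\to B'\oplus B''.\]
A morphism annihilates $v$ if and only if it annihilates $g$ and $i'$, that is, if and only if it factors through $d''g'$. Hence $v$ has cokernel $d''g':B'\to C''$. As $B'',C''\in\C_0$, [O2] shows that $v$ is an inflation, and so is $i'=vj$.

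Let $e:B'\to Q$ be the cokernel of $i'$, and write $d'=we$. The pushout of $v$ along $p$ gives a conflation $C\to Q\to C''$, and $(1,w,1)$ is a morphism from it to the third column. By the Short Five Lemma $w$ is an isomorphism.

[N2]$\Rightarrow$[O2]. Let $i$ and $T$ be as in [O2], and let $C$ be the cokernel of $i$. There is a $3\times 3$ diagram with rows
\[A\xrightarrow{1}A\to 0,\qquad A\oplus T\xrightarrow{i\oplus 1}B\oplus T\to C,\qquad T\to C\oplus T\to C,\]
whose middle column is the conflation of $\sm{i\\0}$. Its outer rows and columns are split, and are conflations because $C,T\in\C_0$. So $i\oplus 1$ is an inflation. Its pushout along the projection $A\oplus T\to A$ is $i$.

[O3]$\Rightarrow$[N3]. Use Proposition~\ref{p:stable}, noting that $A'',B'',C'',C'\in\C_0$.

[N3]$\Rightarrow$[O3]. Apply [N3] to the diagram with split columns and rows
\[0\to T\xrightarrow{1}T,\qquad A\to B\oplus T\to C\oplus T,\qquad A\to B\to C.\]
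The columns are conflations because $A,B,C\in\C_0$.

(ii) Clearly [R3] for $\C_0$ implies [O3]. Conversely, let $i:A\to B$ and $p:B\to T$ be morphisms in $\C_0$ such that $pi$ is an inflation and $i$ has a cokernel $d$ in $\C_0$. The morphism $\sm{i\\1}:A\to B\oplus A$ is isomorphic to $\sm{0\\1}$, so it is an inflation. Hence so is
\[\sm{1&0\\-p&1}\sm{1&0\\0&pi}\sm{i\\1}=\sm{i\\0}:A\to B\oplus T.\]
Its cokernel in $\C$ lies in $\C_0$, and therefore is $d\oplus 1_T$. So $d$ is a cokernel of $i$ in $\C$, and [O3] shows that $i$ is an inflation.

(iii) The implications [R3]$\Rightarrow$[O1] and [O2]$\Rightarrow$[O3] are trivial. For [O1]$\Rightarrow$[O2] take $p=\sm{1\\0}$. Under [R0$*$] we have $\C_0=\C$, and (ii) applies.
\end{proof}

None of the implications in (iii) can be reversed, and [N3] may fail.

\begin{example}
(1) In a non-zero category let the inflations be the isomorphisms, as in \cite{BC}. Then [O1] holds, but [R3] does not.

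(2) In finite-dimensional vector spaces over a field $k$, take the injections whose cokernel does not have dimension $1$. This is a right exact structure satisfying [O2]. The injections $0\to k\to k^3$ violate [O1].

(3) In finitely generated abelian groups, take the injections $i:A\to B$ of finite index such that either the index is not prime, or $B$ is the sum of $i(A)$ and its torsion subgroup. Both alternatives are stable under pushouts. If a composite has prime index, then one factor is an isomorphism, so [R1] holds. Here $\C_0$ is the abelian category of finite groups, so [O3] holds. The morphism $2:\Z\to\Z$ violates [O2], with $T=\Z/2$.

(4) In finite abelian groups, take the injections which split or whose index is not prime. As in (3), this is a right exact structure. The injection $\Z/2\to\Z/4$ violates [O3], with $T=\Z/2$.
\end{example}

\section{Acyclic complexes}

We now drop the axioms on compositions and pushouts.

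\begin{definition}
A non-empty class $\Sq$ of short exact sequences in $\C$ is \emph{additive} if it is closed under isomorphisms and finite direct sums, and contains $0\to X\xrightarrow{1}X$ and $X\xrightarrow{1}X\to 0$ whenever $X$ is an end term of one of its members.

A complex $N$ is \emph{acyclic} if there are sequences $Z^n\to N^n\to Z^{n+1}$ in $\Sq$ such that each differential is the composite $N^n\to Z^{n+1}\to N^{n+1}$. We denote by $\Ac(\C)$ the closure of the acyclic complexes under isomorphisms in $\K(\C)$.
\end{definition}

\begin{example} \label{e:right}
In a right exact category, the conflations with terms in $\C_0$ form an additive class. Its acyclic complexes are exactly those of \cite[Definition~7.1]{BC}, because in the latter every $Z^n$ is the cokernel of an inflation. By \cite[Lemma~7.2]{BC}, $\Ac(\C)$ is a triangulated subcategory of $\K(\C)$.
\end{example}

Fix an additive class $\Sq$. We view $s\in\Sq$ as an acyclic complex in degrees $-2,-1,0$. It is a projective resolution of its \emph{defect} $H^0(s)$. Let $\W\subseteq\Mod(\C)$ consist of the objects isomorphic to these defects. The cohomology of an acyclic complex lies in $\W$. Defects go back to Auslander, and Enomoto \cite{Enomoto} used them to classify exact structures in terms of Serre subcategories.

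If $N$ is acyclic, then so are
\[\tau_{\le n}N=(\cdots\to N^{n-1}\to Z^n\to 0),\qquad \tau_{>n}N=(0\to Z^n\to N^n\to\cdots),\]
where each $N^k$ stays in degree $k$. If a complex $R$ agrees with $N$ in degrees $\le n+1$, there is a triangle
\begin{equation} \label{eq:trunc}
\tau_{\le n}N\to R\to(0\to Z^n\to R^n\to R^{n+1}\to\cdots)\to(\tau_{\le n}N)[1]
\end{equation}
in $\K(\C)$. Indeed, the third term is a degreewise split subcomplex of the cone of the first map, with contractible quotient. For $R=N$ this term is $\tau_{>n}N$.

\begin{lemma} \label{l:glue}
Let $L$ and $M$ be acyclic complexes concentrated in degrees $\le n$ and $\ge n$ respectively. The cone of any chain map $\varphi:M\to L$ is acyclic.
\end{lemma}

\begin{proof}
Only one differential of the cone involves $\varphi$, and it factors as
\[M^n\oplus L^{n-1}\xrightarrow{\sm{1&0\\ \varphi&d}}M^n\oplus L^n\xrightarrow{\sm{-d&0\\0&1}}M^{n+1}\oplus L^n.\]
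The first map is $1\oplus d$ followed by an automorphism. So in each degree the required sequence is isomorphic to the direct sum of a sequence belonging to $M$ and one belonging to $L$.
\end{proof}

\begin{lemma} \label{l:recog}
Let $X$ be a bounded above complex with $H^k(X)\in\W$ for all $k$, and $H^k(X)=0$ for $k>n$. Then $X$ is homotopy equivalent to an acyclic complex concentrated in degrees $\le n$.
\end{lemma}

\begin{proof}
For $m\le n+1$ we construct an acyclic complex $N_m$ in degrees $[m-2,n]$ and a chain map $u_m:X\to N_m$, such that $H^k(u_m)$ is invertible for $k\ge m$ and $H^k(N_m)=0$ for $k<m$. Start with $N_{n+1}=0$.

Given $u_m$, its cone has no cohomology above degree $m-2$. In that degree its cohomology is $H^{m-1}(X)$, the defect of some $s\in\Sq$. Since the cone is a bounded above complex of projectives, there is a chain map $\cone(u_m)\to s[2-m]$ inducing an isomorphism on $H^{m-2}$. Its components are a chain map $\varphi:N_m\to s[2-m]$ and a null-homotopy of $\varphi u_m$. Put $N_{m-1}=\cone(\varphi)[-1]$, which is acyclic by Lemma~\ref{l:glue}. The null-homotopy lifts $u_m$ to a chain map $u_{m-1}:X\to N_{m-1}$. Comparing the long exact sequences of $X\to N_m\to\cone(u_m)$ and $N_{m-1}\to N_m\to s[2-m]$ gives the required properties.

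This step changes nothing in degrees $\ge m$. In the limit we obtain an acyclic complex $N$ in degrees $\le n$ and a chain map $X\to N$ inducing isomorphisms in cohomology. It is a homotopy equivalence, since both are bounded above complexes of projectives.
\end{proof}

\begin{theorem} \label{t:wide}
The following are equivalent for an additive class $\Sq$:

(i) $\Ac(\C)$ is a triangulated subcategory of $\K(\C)$.

(ii) The cone of every chain map between bounded acyclic complexes lies in $\Ac(\C)$.

(iii) $\W$ is a wide subcategory of $\Mod(\C)$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) Let $s,s'\in\Sq$. A morphism $H^0(s)\to H^0(s')$ lifts to a chain map $s\to s'$, and its kernel and cokernel are cohomology objects of the cone. An extension of $H^0(s)$ by $H^0(s')$ is $H^0$ of the cone of a chain map $s[-1]\to s'$.

(iii)$\Rightarrow$(i) Let $\A_{\le n}$ and $\A_{\ge n}$ be the classes of complexes homotopy equivalent to acyclic complexes concentrated in the indicated degrees. By Lemma~\ref{l:recog} and the long exact cohomology sequence, $\A_{\le n}$ is closed under extensions, and (ii) holds. Condition (ii) is self-dual, so (iii) also holds for $\C^{\rm op}$. Hence $\A_{\ge n}$ is closed under extensions too. By \eqref{eq:trunc} and Lemma~\ref{l:glue},
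\[\Ac(\C)=\A_{\le 0}*\A_{\ge -1}.\]
A chain map $f:N\to N'$ of acyclic complexes restricts to $\tau_{\le 0}N\to\tau_{\le 0}N'$. Completing this square to a $3\times 3$ diagram of triangles \cite[Proposition~1.1.11]{BBD} gives
\[\cone(f)\in\A_{\le 0}*\A_{\ge -2}\subseteq\A_{\le 0}*\A_{\le 0}*\A_{\ge -1}=\Ac(\C).\qedhere\]
\end{proof}

\section{The exact hull}

From now on $\Sq$ satisfies the conditions of Theorem~\ref{t:wide}, and $\D(\C)=\K(\C)/\Ac(\C)$.

The group $\Hom_{\D(\C)}(X,Y)$ is the colimit of the groups $\Hom_{\K(\C)}(X',Y)$, where $X'=\cone(w)[-1]$ and $w:X\to N$ is a chain map to an acyclic complex. If $X$ is concentrated in degrees $\le n$, then $w$ factors through $\tau_{\le n}N$, so it suffices to use complexes $N$ in degrees $\le n$. As for exact categories \cite[\S 11]{Keller}, this remark and its dual identify the quotients $\D^-(\C)$, $\D^+(\C)$, $\D^b(\C)$ of the corresponding homotopy categories with full triangulated subcategories of $\D(\C)$.

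For one-sided exact categories, part (i) below is in \cite[Theorem~1.2]{HR1}.

\begin{lemma} \label{l:hom}
(i) The functor $\C\to\D(\C)$ is fully faithful, and $\Hom_{\D(\C)}(A,B[-n])=0$ for $A,B\in\C$ and $n>0$.

(ii) Every morphism in $\D(\C)$ from a bounded below complex $X$ to a bounded above complex $Y$ factors through a bounded complex.
\end{lemma}

\begin{proof}
(i) If $N$ is acyclic in degrees $\le 0$, then $d^{-1}$ is a cokernel of $d^{-2}$, so $\Hom_{\K(\C)}(N,B[k])=0$ for $k\le 1$. Hence for $n\ge 0$ and $X'=\cone(A\to N)[-1]$, the map $\Hom_{\K(\C)}(A,B[-n])\to\Hom_{\K(\C)}(X',B[-n])$ is bijective. Pass to the colimit.

(ii) Represent the morphism by a chain map $X'\to Y$ as above. This factors through $R=\sigma_{\le m}X'$ for large $m$. The complex $R$ is bounded above and agrees with $N[-1]$ in low degrees. By \eqref{eq:trunc} it is isomorphic in $\D(\C)$ to a bounded complex.
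\end{proof}

\begin{definition}
Following \cite{HR1}, the \emph{exact hull} $\E$ is the extension closure of $\C$ in $\D(\C)$, that is, the union of the classes $\C*\cdots*\C$.
\end{definition}

By Lemmas~\ref{l:hom} and~\ref{l:dyer}, $\E$ is an exact category containing $\C$ as a full subcategory. Members of $\Sq$ are acyclic complexes, so they extend to triangles and are conflations of $\E$. We obtain a triangle functor
\[\Phi:\D(\C)\to\D(\E).\]

To control the cohomology of objects of $\E$, let $\T$ be the class of $M\in\Mod(\C)$ such that every morphism from $M$ to an object of $\W$ has its image in $\W$. Part (i) below adapts the familiar passage between wide subcategories and torsion classes (see \cite{MS}).

\begin{lemma} \label{l:T}
(i) $\T$ contains $\W$, and is closed under quotients, extensions, and kernels of morphisms to objects of $\W$.

(ii) If a complex $X$ is a direct summand in $\D(\C)$ of an object of $\E$, then $H^1(X)\in\T$ and $H^k(X)\in\W$ for $k\ge 2$.
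\end{lemma}

\begin{proof}
(i) The first two claims are clear. Suppose that $M'\subseteq M$ with $M',M/M'\in\T$, and let $\varphi:M\to W$ with $W\in\W$. Then $\varphi(M')\in\W$, and the image of $M/M'\to W/\varphi(M')$ lies in $\W$. So $\varphi(M)\in\W$.

Now let $M'$ be the kernel of a morphism from $M\in\T$ to an object of $\W$, so that $M/M'\in\W$. Pushing out along $\varphi:M'\to W$, with $W\in\W$, gives an extension $V\in\W$ of $M/M'$ by $W$. The image $J$ of $M\to V$ lies in $\W$, and so does $\varphi(M')$, which is the kernel of $J\to M/M'$.

(ii) Let $\G$ be the class of complexes with the stated cohomology. It contains $\C$ and is closed under direct summands in $\K(\C)$. Consider a triangle $X'\to X\to X''\to X'[1]$ in $\K(\C)$ with $X',X''\in\G$. By (i), the connecting map $H^1(X'')\to H^2(X')$ has kernel in $\T$ and cokernel in $\W$. The long exact sequence now shows that $X\in\G$.

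Complexes vanishing in $\D(\C)$ are summands of objects of $\Ac(\C)$, so they lie in $\G$. It follows that $\G$ is closed under isomorphisms in $\D(\C)$, and hence under extensions and summands there.
\end{proof}

The next result replaces the existence of resolutions by objects of $\C$.

\begin{proposition} \label{p:cover}
Let $f:P\to Y$ be a morphism in $\E$ with $Y\in\C$. There are a deflation $e:Z\to P$ and a conflation $Z\xrightarrow{u}A\to B$ in $\E$, with $A,B\in\C$, such that $fe$ factors through $u$.
\end{proposition}

\begin{proof}
Call a complex over $\C$ \emph{special} if it is concentrated in degrees $0,1$ and belongs to $\E$. A special complex $X$ gives a conflation $X\to X^0\to X^1$ in $\E$, and every chain map from $X$ to an object of $\C$ factors through $X^0$.

We claim that \emph{for every morphism $\alpha$ in $\D(\C)$ whose source $X$ is special, there is a deflation $t:X'\to X$ with $X'$ special such that $\alpha t$ is represented by a chain map.} Write $\alpha$ as a fraction whose denominator has cone $w:X\to N$, with $N$ acyclic. It suffices to find a chain map $t$ as above with $wt$ null-homotopic.

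We first reduce to the case $H^1(w)=0$. By Lemma~\ref{l:T}, the image $I$ of $H^1(w)$ is the defect of some $s\in\Sq$. Lift $H^1(X)\to I$ to a chain map $v:X\to s[-1]$, and put $U=\cone(v)[-1]$. Then $U$ lies in degrees $0,1,2$, the map $U\to X$ is invertible in $\D(\C)$, $H^1(U)$ is the kernel of $H^1(w)$, and $H^2(U)=0$. So $d^1:U^1\to U^2$ has a right inverse $r$. The morphisms $\sm{1&0}$ and $1-rd^1$ define a chain map
\[\big(U^0\oplus U^2\xrightarrow{\sm{d^0&r}}U^1\big)\longrightarrow U.\]
It induces isomorphisms in cohomology, so it is a homotopy equivalence. Replace $X$ by its source, which is special.

Now $H^1(w)=0$, so $w^1$ factors through $N^0\to N^1$. After a homotopy we may assume that $w^1=0$. Write $d_N^{-1}=ip$ with $p:N^{-1}\to Z^0$ and $i:Z^0\to N^0$. Then $w^0=ig$ for some $g:X^0\to Z^0$. Put
\[X'=\big(X^0\oplus N^{-1}\xrightarrow{\sm{d&0\\g&p}}X^1\oplus Z^0\big),\]
and let $t:X'\to X$ be the projection. It is degreewise split, and its kernel $(N^{-1}\to Z^0)$ is isomorphic in $\D(\C)$ to $Z^{-1}\in\C$. Hence $X'$ is special and $t$ is a deflation. The morphisms $\sm{0&-1}:X^0\oplus N^{-1}\to N^{-1}$ and $\sm{0&i}:X^1\oplus Z^0\to N^0$ form a null-homotopy of $wt$. This proves the claim.

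Next we show that every $P\in\E$ is the target of a deflation from a special complex, by induction on the number of factors $\C$. This is clear for $P\in\C$. Let $C\to P\to P''$ be a conflation with $C\in\C$, and let $X\to P''$ be a deflation with $X$ special. By the claim we may assume that $X\to P''\to C[1]$ is a chain map, and then it is zero for degree reasons. So the pullback of $X\to P''$ along $P\to P''$ is a deflation $C\oplus X\to P$, and $C\oplus X$ is special.

Finally, apply the claim to the composite of such a deflation with $f$.
\end{proof}

\section{Derived categories}

The construction of $q$ below is the usual resolution from right to left (compare \cite[\S 12]{Keller} and \cite[Section~3]{HR3}). A second step is needed because its terms need not lie in $\C$.

\begin{lemma} \label{l:zigzag}
Let $P$ be a bounded above complex over $\E$, let $Y$ be any complex over $\C$, and let $f:P\to Y$ be a chain map. There is a commutative square of chain maps
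\[\SelectTips{cm}{}
\xymatrix{
Z \ar[d]_q \ar[r]^u & X \ar[d] \\
P \ar[r]^f & Y
}\]
in which $X$ is a bounded above complex over $\C$, and $q,u$ are invertible in $\D(\E)$.
\end{lemma}

\begin{proof}
By descending induction we construct $q:Z\to P$, conflations $Z^n\xrightarrow{u^n}A^n\xrightarrow{p^n}B^n$ with $A^n,B^n\in\C$, and morphisms $a^n:A^n\to A^{n+1}$, $g^n:A^n\to Y^n$ such that
\[au=ud_Z,\qquad gu=fq.\]
In large degrees all these objects are zero. Suppose that they are given in degrees $>n$, and that the differential $Z^{n+1}\oplus P^n\to Z^{n+2}\oplus P^{n+1}$ of $\cone(q)$ has a kernel $j=\sm{j_1\\j_2}:V^n\to Z^{n+1}\oplus P^n$. Apply Proposition~\ref{p:cover} to
\[\sm{-u^{n+1}j_1\\ f^nj_2}:V^n\to A^{n+1}\oplus Y^n.\]
We get a deflation $e:Z^n\to V^n$ and the morphisms $u^n,p^n,a^n,g^n$, where $d_Z^n=-j_1e$ and $q^n=j_2e$. Write $\sm{0\\d_P^{n-1}}=je'$. The next differential of the cone is $j\sm{e&e'}$, and $\sm{e&e'}$ is a deflation because $e$ is one. Its kernel $V^{n-1}$ allows the induction to continue. By construction $\cone(q)$ is acyclic.

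The morphisms $pa$, $aa$ and $d_Yg-ga$ annihilate $u$. So there are unique morphisms $b:B^n\to B^{n+1}$, $c:B^n\to A^{n+2}$ and $k:B^n\to Y^{n+1}$ with
\[bp=pa,\qquad cp=aa,\qquad kp=d_Yg-ga.\]
Composing with the epimorphism $p$ shows that $ac=cb$, $bb=pc$ and $d_Yk+gc+kb=0$. Hence
\[X^n=A^n\oplus B^{n-1},\qquad d_X=\sm{a&-c\\p&-b}\]
is a complex over $\C$, and $\sm{u\\0}:Z\to X$ and $\sm{g&k}:X\to Y$ are chain maps with composite $fq$. The first is degreewise an inflation. Its cokernel has terms $B^n\oplus B^{n-1}$ and differential $\sm{b&-bb\\1&-b}$, and is contracted by $\sm{0&1\\0&0}$. Since degreewise conflations give triangles in $\D(\E)$ \cite[\S 11]{Keller}, the map $Z\to X$ is invertible there.
\end{proof}

\begin{lemma} \label{l:cons}
If $X$ is a bounded above complex over $\C$ and $\Phi X=0$, then $X\in\Ac(\C)$.
\end{lemma}

\begin{proof}
Let $\E'$ consist of the objects $P$ of $\D(\C)$ such that $P\oplus Q\in\E$ for some $Q\in\E$. It is closed under extensions, and $P\oplus P',P'\in\E'$ implies $P\in\E'$. By Lemma~\ref{l:dyer} it is an exact category, in which retractions have kernels, and the inclusion $\E\to\E'$ is exact. By Lemma~\ref{l:wic}, $X$ is acyclic over $\E'$. So there are triangles
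\[Z^n\xrightarrow{i^n}X^n\xrightarrow{p^n}Z^{n+1}\to Z^n[1]\]
in $\D(\C)$, with $Z^n\in\E'$ and $d^n=i^{n+1}p^n$. The complexes $S_n=(\sigma_{\ge n}X)[n]$ also lie in triangles
\[S_n\xrightarrow{\pi_n}X^n\xrightarrow{\partial_n}S_{n+1}\to S_n[1],\qquad \pi_{n+1}\partial_n=\pm d^n.\]

We find isomorphisms $\theta_n:S_n\to Z^n$ with $i^n\theta_n=\pi_n$. For large $n$ both objects vanish. Given $\theta_{n+1}$, we have $\theta_{n+1}\partial_n=\pm p^n$, since $i^{n+1}$ is a monomorphism in $\E'$. Comparing the two triangles gives $\theta_n$.

Thus $S_n\in\E'$, and Lemma~\ref{l:T} gives $H^{n+2}(X)=H^2(S_n)\in\W$ for every $n$. Now apply Lemma~\ref{l:recog}.
\end{proof}

\begin{theorem} \label{t:main}
Let $\Sq$ be an additive class of short exact sequences in $\C$ such that $\Ac(\C)$ is a triangulated subcategory of $\K(\C)$, and let $\E$ be the exact hull. Then the full embedding $\C\to\E$ induces triangle equivalences
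\[\D^*(\C)\longrightarrow\D^*(\E),\qquad *\in\{b,-,+,\emptyset\}.\]
\end{theorem}

\begin{proof}
Write $\Phi_{X,Y}$ for the map $\Hom_{\D(\C)}(X,Y)\to\Hom_{\D(\E)}(\Phi X,\Phi Y)$.

\emph{Step 1: $\Phi_{X,Y}$ is bijective if $X$ is bounded above.}
A morphism $\Phi X\to\Phi Y$ is a fraction $fs^{-1}$, with $s:P\to X$, $f:P\to Y$ and $P$ bounded above. Apply Lemma~\ref{l:zigzag} to $\sm{s\\f}:P\to X\oplus Y$. We get a bounded above complex $X'$ over $\C$ and chain maps $s':X'\to X$, $f':X'\to Y$ with $s'u=sq$ and $f'u=fq$. Then $\Phi s'$ is invertible, so $s'$ is invertible in $\D(\C)$ by Lemma~\ref{l:cons}. Hence $fs^{-1}=\Phi(f's'^{-1})$.

Suppose that $\alpha:X\to Y$ satisfies $\Phi\alpha=0$, and choose a triangle $V\xrightarrow{v}X\xrightarrow{\alpha}Y\to V[1]$. Then $\Phi v$ has a right inverse, which by surjectivity is $\Phi r$ for some $r:X\to V$. The cone of $vr$ lies in $\D^-(\C)$ and is annihilated by $\Phi$. So $vr$ is invertible by Lemma~\ref{l:cons}, and $\alpha vr=0$ gives $\alpha=0$.

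\emph{Step 2: the cases $*=-,+,b$.}
Step 1, together with Lemma~\ref{l:zigzag} for $Y=0$, proves the case $*=-$. The hypothesis of the theorem is self-dual, and the hull of $\C^{\rm op}$ is $\E^{\rm op}$. Hence the case $*=+$ holds too, and $\Phi_{X,Y}$ is bijective whenever $Y$ is bounded below. The essential image of $\D^b(\C)$ is a triangulated subcategory of $\D^b(\E)$ containing $\C$. It therefore contains $\E$, and equals $\D^b(\E)$.

\emph{Step 3: $\Phi_{X,Y}$ is bijective if $X$ is bounded below and $Y$ is bounded above.}
By Lemma~\ref{l:hom}(ii), applied to $\E$, a morphism $\Phi X\to\Phi Y$ factors through a bounded complex. By Step 2 we may take this to be $\Phi R$ with $R$ bounded. Both factors lift to $\D(\C)$ by Steps 1 and 2, which proves surjectivity.

Suppose that $\Phi\alpha=0$. By Lemma~\ref{l:hom}(ii), $\alpha=\gamma\beta$ with $\beta:X\to R$ and $R$ bounded. Choose a triangle $V\xrightarrow{v}R\xrightarrow{\gamma}Y\to V[1]$ with $V$ bounded above. Then $\Phi\beta$ factors through $\Phi v$. By the surjectivity just proved, $\Phi\beta=\Phi(vr)$ for some $r:X\to V$. As $R$ is bounded below, $\beta=vr$, and so $\alpha=0$.

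\emph{Step 4: the unbounded case.}
Every complex $X$ lies in a triangle $\sigma_{\ge 0}X\to X\to\sigma_{<0}X\to(\sigma_{\ge 0}X)[1]$. The Five Lemma, applied in each variable, now shows that $\Phi$ is fully faithful. Its essential image is a triangulated subcategory containing $\D^-(\E)$ and $\D^+(\E)$, so it is $\D(\E)$.
\end{proof}

By Example~\ref{e:right} and its dual we obtain the following.

\begin{corollary} \label{c:main}
Every right or left exact category $\C$ is a full subcategory of a Quillen exact category $\E$ such that the inclusion induces equivalences $\D^*(\C)\simeq\D^*(\E)$ for $*\in\{b,-,+,\emptyset\}$.
\end{corollary}

We can also say which sequences become exact in the hull.

\begin{corollary} \label{c:reflect}
In the setting of Theorem~\ref{t:main}, a short exact sequence $s$ of $\C$ is a conflation of $\E$ if and only if $H^0(s)\in\W$.
\end{corollary}

\begin{proof}
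If $s$ is a conflation of $\E$, then $s\in\Ac(\C)$ by Lemma~\ref{l:cons}, so $H^0(s)\in\W$. Conversely, if $H^0(s)\in\W$, then $s\in\Ac(\C)$ by Lemma~\ref{l:recog}, so $s$ extends to a triangle in $\D(\C)$.
\end{proof}

For a right exact category satisfying [R0$*$], $\E$ is the hull of \cite{HR1}, and all conflations of $\C$ are conflations of $\E$. Without [R0$*$], a conflation with terms outside $\C_0$ may be non-zero in $\D(\C)$. No embedding inducing a derived equivalence can preserve such a conflation. The last example illustrates this. It also shows that Corollary~\ref{c:main}, even for bounded complexes, cannot be reduced to \cite{HR1} by changing the conflations of $\C$.

\begin{example}
Let $\C$ be the category of finite-dimensional representations of $1\leftarrow 2\leftarrow 3\leftarrow 4$ over a field. Denote by $[a,b]$ the indecomposable with support $\{a,\dots,b\}$. The representations whose first and last maps are invertible form an extension closed subcategory $\B$. So the monomorphisms with cokernel in $\B$ define a right exact structure on $\C$, with $\C_0=\B$. Since $\B$ is equivalent to the category of representations of a single arrow, each short exact sequence in it is the direct sum of a split sequence and copies of
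\[s:\quad [1,2]\to[1,4]\to[3,4].\]
Thus $\W$ consists of the finite direct sums of copies of $H^0(s)$. By uniqueness of minimal projective resolutions, every short exact sequence of $\C$ with defect in $\W$ is the direct sum of some $s^n$ and a split sequence. In particular, the conflation $[2,2]\to[2,4]\to[3,4]$ of $\C$ is not a conflation of $\E$.

Suppose that a one-sided exact structure on $\C$ containing all split sequences had the same subcategory $\Ac(\C)$. It would have the same $\W$, so its conflations would have the form just described, with $n\ge 1$ for at least one of them. Push this one out along the projection of its first term onto $[1,2]$ followed by $[1,2]\to[2,2]$, or pull it back along the inclusion of $[3,3]\subseteq[3,4]$ in its last term, using a summand $s$ in each case. The result is a non-split sequence with a simple end term, which is not of that form. So no such structure exists, on either side.
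\end{example}

\end{document}
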